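\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title[Brownian penalisations by functionals of the occupation measure]
{On a universal limit for Brownian penalisations by functionals of the occupation measure, and a de Finetti theorem in dimension at most three}
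\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Najnudel and Nikeghbali have shown that a single $\sigma$-finite measure governs a large class of penalisations. In the Brownian case, the usual weights and the martingales they produce depend on the path only through its endpoint $X_t$ and its occupation measure $\mu_t$. We study what this property implies by itself, for merely measurable functionals, and we find that the answer changes in dimension four. In dimension $d\leq 3$, if the entropy of the penalised law grows at most linearly and $\mu_t/t$ converges to a positive, locally Lipschitz density $\rho$, then the only possible penalisation limit is the reversible diffusion with drift $\nabla\rho/2\rho$. The limit exists if and only if the local densities are uniformly integrable, and for $d=1$ weak convergence needs no further assumption. We also obtain a de Finetti theorem for Brownian motion: every positive martingale which is a function of $(X_t,\mu_t)$, and whose drift is locally bounded, is in a unique way the sum of a mixture of recurrent Feynman--Kac martingales and a transient part. Both theorems are false for all $d\geq4$. The proofs rest on the reversal of loops at the double points of the path.
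\end{abstract}

\maketitle

\section*{Notation}
The canonical process on $\Omega=\mathcal{C}(\R_+,\R^d)$ is $X$, its natural filtration (not completed) is $(\F_t)_{t\geq0}$, and $\theta_s$ is the shift of time by $s$. The Wiener measure started at $x$ is $\W_x$, and $\W=\W_0$. The integral of $Y$ with respect to a measure $\PP$ is written $\PP[Y]$. The occupation measure is $\mu_t=\int_0^t\delta_{X_s}\,ds$. We write $X_s^+=(X_{s+r})_{r\geq0}$ and $X_s^-=(X_{(s-r)\vee0})_{r\geq0}$ for the future and the reversed past at time $s$. Closed balls are denoted $\BB(x,r)$, the letter $K$ stands for a compact subset of $\R^d$, and $K_r$ is its closed $r$-neighbourhood.

\section{Introduction}
The penalisation problem of Roynette, Vallois and Yor \cite{RVY} starts from nonnegative weights $(\Gamma_t)_{t\geq0}$ and the probability measures
\begin{equation}\label{pen}
\Q_t=\frac{\Gamma_t}{\W[\Gamma_t]}\,.\,\W .
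\end{equation}
One looks for a probability measure $\Q_\infty$ such that
\begin{equation}\label{conv}
\Q_t[A]\underset{t\to\infty}{\longrightarrow}\Q_\infty[A]\qquad\text{for all } s\geq0 \text{ and } A\in\F_s .
\end{equation}
The densities of $\Q_\infty$ on the $\sigma$-algebras $\F_s$ then form a martingale. Najnudel, Roynette and Yor \cite{NRY} found that many of these limits have a density with respect to one $\sigma$-finite measure $\mathcal{Q}$. Najnudel and Nikeghbali \cite{NN} extended this to submartingales of class $(\Sigma)$. They also split any nonnegative martingale into three terms. In the Brownian case, the measure attached to the first is absolutely continuous with respect to $\W$, the second with respect to $\mathcal{Q}$, and the third is singular with respect to both.

This explains universality when the penalised path spends a finite time near the origin. It gives no description of the third term, and it does not apply to weights which keep the path recurrent. Now the classical weights, whatever their effect, have a feature in common.

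\begin{definition}
A random variable is an \emph{occupation functional at time $t$} if it is $\W$-almost surely equal to a Borel function of $(X_t,\mu_t)$. A nonnegative $\W$-martingale $(M_t)_{t\geq0}$ is an \emph{occupation martingale} if, for all $t$, $M_t$ is an occupation functional at time $t$.
\end{definition}

\noindent
Examples of occupation functionals are Feynman--Kac weights, functions of the supremum or of the local times \cite{N1}, the Edwards weight \cite{N2}, the volume of the Wiener sausage, and mean-field weights $\exp(t\Psi(\mu_t/t))$. By the Markov property, a penalisation by such weights can only produce an occupation martingale. It is therefore natural to ask which occupation martingales exist, and which one a given family of weights selects. For martingales which depend only on a linear Brownian motion and its maximum, the first question was answered by Ob\l\'oj \cite{O}.

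The basic recurrent examples are the following. Let $\mathcal{P}$ be the set of strictly positive, locally Lipschitz functions on $\R^d$. For $\rho\in\mathcal{P}$, let $\PP^\rho_x$ be the law, up to explosion, of the solution of
$$dX_t=dB_t+\beta(X_t)\,dt,\qquad X_0=x,\qquad \beta=\frac{\nabla\rho}{2\rho}.$$
This diffusion is reversible with respect to $\rho(x)dx$. We call $\rho$ \emph{recurrent} if the diffusion is recurrent; this is the case when $\rho$ is integrable (see \cite{FOT}). The density of $\PP_0^\rho$ on $\F_t$ is then
\begin{equation}\label{FK}
M_t^\rho=\exp\Big(\int_0^t\beta(X_s)\cdot dX_s-\frac12\int_0^t|\beta(X_s)|^2ds\Big).
\end{equation}
If $\varphi=\sqrt\rho$ is smooth, $M^\rho_t$ is the Feynman--Kac martingale $\frac{\varphi(X_t)}{\varphi(0)}\exp(-\int\frac{\Delta\varphi}{2\varphi}\,d\mu_t)$. In general it is a limit in probability of such expressions, as one sees by mollifying $\log\rho$. Hence $M^\rho$ is an occupation martingale.

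Convergence to these diffusions, or to mixtures of them, is known for weights with a particular structure. Bolthausen, Deuschel and Schmock \cite{BDS} treat smooth mean-field interactions, and Bolthausen, K\"onig and Mukherjee \cite{BKM} the Coulomb interaction. Schmidt \cite{S} conditions on a time average of a confining potential, in any dimension. For finite Markov chains, see Csisz\'ar, Cover and Choi \cite{CCC}. These works use the form of the weight in order to estimate the partition function. Here the weight will be an arbitrary Borel function of $(X_t,\mu_t)$. It may therefore depend on the fine structure of $\mu_t$, which is invisible in the weak topology and to the Donsker--Varadhan theory.

The model for our results is the theorem of Diaconis and Freedman \cite{DF}. It says that a recurrent process on a countable set, for which the probability of a path depends only on its starting point and its transition counts, is a mixture of Markov chains. See \cite{Fr} for continuous time, \cite{FLPR} for atomic kernels on general spaces, and \cite{HH} for the transient case. The proof in \cite{DF} permutes the excursions away from a point. Such excursions are available for linear Brownian motion, whose law given its local times is studied in \cite{Al} and \cite{WY}. They do not exist for $d\geq2$, where points are polar and $\mu_t$ is a singular measure which determines the whole trace of the path.

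We show that a theorem of this type nevertheless holds exactly when the path has double points, that is, for $d\leq3$. We keep from \cite{DF} the idea of rearranging the path without changing its statistics. If $X_s=X_{s'}$, the loop between $s$ and $s'$ can be run backwards without changing any later occupation functional. This exchanges the future at time $s$ with the reversed past at time $s'$. Choosing $(s,s')$ according to the intersection local time, we deduce both the Markov property and reversibility from this one symmetry.

The symmetry is established in Section \ref{sec2}, together with a version for near intersections which is uniform in the time horizon. In Section \ref{sec3}, we prove that the path seen from a typical time is a reversible diffusion. Section \ref{sec4} transfers this to the initial time and gives the penalisation theorem (Theorem \ref{thmpen}). In Section \ref{sec5}, we prove the de Finetti theorem (Theorem \ref{thmdF}) and relate it to the decomposition of \cite{NN} and to the measure $\mathcal{Q}$. That theorem assumes a locally bounded drift, and it does not classify the transient part. In Section \ref{sec6}, we show that both theorems fail for $d\geq4$.

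\section{Reversal of loops at double points}\label{sec2}
Until the end of Section \ref{sec5}, we suppose $d\leq3$. Let $p$ be a smooth radial probability density supported in $\BB(0,1)$, and set
$$p_m(x)=2^{dm}p(2^mx),\qquad \alpha_m(ds,ds')=p_m(X_s-X_{s'})\,ds\,ds' .$$
We use the following classical fact (see \cite{R}, \cite{GHR}, \cite[Chapter VIII]{LG}). Under $\W$, there is a random Radon measure $\alpha$ on $\{0\leq s<s'\}$, the intersection local time, such that $\alpha_m(A)\to\alpha(A)$ in $L^2$ for each bounded rectangle $A$ at positive distance from the diagonal. Almost surely, $\alpha$ is carried by $\{X_s=X_{s'}\}$ and charges no horizontal or vertical line.

When $X_s=X_{s'}$, let $R_{s,s'}X$ be the path equal to $X_{s+s'-r}$ at times $r\in[s,s']$, and to $X_r$ at all other times.

\begin{proposition}\label{reversal}
Let $\Q=\Gamma.\W$, where $\Gamma\geq0$ is an occupation functional at time $t$. For every measurable $G\geq0$,
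$$\Q\Big[\int_{s<s'\leq t}G(s,s',X)\,d\alpha\Big]=\Q\Big[\int_{s<s'\leq t}G(s,s',R_{s,s'}X)\,d\alpha\Big].$$
\end{proposition}
\begin{proof}
One has
\begin{equation}\label{palm}
\W\Big[\int G\,d\alpha\Big]=\iint_{s<s'}\frac{\W[G(s,s',X)\,|\,X_{s'}-X_s=0]}{(2\pi(s'-s))^{d/2}}\,ds\,ds' .
\end{equation}
Indeed, suppose that $G$ is bounded, continuous, and compactly supported in $\{s<s'\}$. Then \eqref{palm} follows by conditioning on $X_{s'}-X_s$ in $\W[\int G\,d\alpha_m]$ and letting $m\to\infty$. The monotone class theorem gives the general case.

Under the conditional law in \eqref{palm}, the increments on $[s,s']$ form a Brownian bridge from $0$ to $0$, independent of the other increments. This law is therefore invariant under $R_{s,s'}$. So is $(X_t,\mu_t)$ when $s'\leq t$, and we apply \eqref{palm} to $\Gamma G$.
\end{proof}

\begin{remark}\label{progressive}
Let $h$ be a bounded progressive process. Let $\psi(s,s')$ be a bounded random function, continuous off finitely many horizontal or vertical lines, and vanishing outside $\{s+u\leq s'\leq t\}$ for some $u>0$. Then $\int h_s\psi\,d\alpha_m\to\int h_s\psi\,d\alpha$ in $\W$-probability. This is clear if $h$ is continuous. In general, one approximates $h$ by continuous adapted processes, using the bound
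$$\W\Big[\int_{s+u\leq s'\leq t}|h_s|\,(d\alpha_m+d\alpha)\Big]\leq 2t(2\pi u)^{-d/2}\;\W\Big[\int_0^t|h_s|\,ds\Big].$$
\end{remark}

\noindent
The following setting will cover both of our main theorems. Fix a continuous function $w:\R^d\to(0,1]$. Let $1\leq a_n\leq t_n$, with $a_n\to\infty$, and let $\Q_n=\Gamma_n.\W$ be probability measures, where $\Gamma_n$ is an occupation functional at time $t_n$. By Girsanov's theorem, $dX_s=dB_s+b_s\,ds$ under $\Q_n$, where $B$ is a Brownian motion and the progressive process $b$ depends on $n$. We introduce a clock and a horizon:
$$\tau_s=\mu_s[w]/a_n,\qquad T_n=t_n\wedge\inf\{s:\tau_s\geq1\}.$$
Note that $T_n\geq a_n$, and that $\mu_{T_n}(K)\leq a_n/\min_Kw$.

\begin{definition}
The sequence $(\Q_n)$ is \emph{admissible} if for every $K$ there is a constant $C_K$ such that, for all $n$,
\begin{equation}\label{energy}
\Q_n\Big[\int_0^{T_n}|b_s|^2\,\one_K(X_s)\,ds\Big]\leq C_K\,a_n .
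\end{equation}
\end{definition}

\noindent
We now fix an admissible sequence. The constants denoted $C$ never depend on $n$ or $m$. Let $E=\R^d\cup\{\infty\}$ be the one-point compactification of $\R^d$, with a compatible metric.

\begin{proposition}\label{osc}
For $\eta>0$ and $0<\delta\leq1$, the expected number under $\Q_n$ of intervals $[k\delta,(k+1)\delta]$ on which $X_{\cdot\wedge T_n}$ has diameter greater than $\eta$ in $E$ is at most $C_\eta\,\delta\,a_n$. For every $K$, the expected number of integers $j$ such that $X$ meets $K$ during $[j,j+1]\cap[0,T_n]$ is at most $Ca_n$.
\end{proposition}
\begin{proof}
For $f\in\mathcal{C}_c^\infty(\R^d)$, write $f(X_{t\wedge T_n})=f(0)+N_t+\int_0^te_s\,ds$, where $N$ is a martingale. By \eqref{energy}, both $\langle N\rangle_\infty$ and $\int_0^\infty e_s^2\,ds$ have mean at most $Ca_n$. Since $d\langle N\rangle_s\leq C\,ds$, the Burkholder and Cauchy--Schwarz inequalities give, on summing over the intervals $I$ of the grid,
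$$\sum_I\Q_n\Big[(\operatorname{osc}_IN)^4+\Big(\int_I|e_s|\,ds\Big)^2\Big]\leq C\delta a_n .$$
Finitely many such functions $f$ separate, uniformly, the pairs of points of $E$ at distance at least $\eta$. The first assertion follows by Markov's inequality.

For the second, consider a unit interval contained in $[0,T_n]$ during which $X$ meets $K$. Either $X$ stays in $K_1$ and the interval contributes $1$ to $\mu_{T_n}(K_1)$, or the diameter of $X$ on it exceeds a constant $\eta(K)>0$.
\end{proof}

\noindent
We have to replace $\alpha$ by $\alpha_m$ with an error which is uniform in $n$. Estimates of this kind are familiar from the large deviations of intersection local times (see \cite{Ch}). The version we need follows from It\^o's formula. Say that a positive measure $\nu$ is \emph{$(K,L)$-regular} if it is carried by $K$ and $\nu(\BB(x,r))\leq Lr^{d-3/2}$ for all $x$ and all $r\leq1$.

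\begin{proposition}\label{approx}
Fix $K$ and $L$. Let $S\leq T\leq T_n$ be stopping times, let $\nu$ be an $\F_S$-measurable, $(K,L)$-regular measure, and let $V_m=\nu*p_m$. Define
$$Z_j^m=\sup_I\Big|\int_I(V_m-V_{m+1})(X_s)\,ds\Big|,$$
where $I$ runs over the subintervals of $[j,j+1]\cap[S,T]$. Then, with $C$ independent of $S$, $T$ and $\nu$,
$$\Q_n\Big[\int_S^TV_m(X_s)\,ds\Big]\leq Ca_n,\qquad \Q_n\Big[\sum_{j\geq0}Z_j^m\Big]\leq C\,2^{-m/4}a_n .$$
\end{proposition}
\begin{proof}
The function $p_0-p_1$ is radial and has integral zero. By Newton's theorem it is equal to $\frac12\Delta k$, for a smooth function $k$ supported in $\BB(0,1)$. Let $v$ be the convolution of $\nu$ with $2^{(d-2)m}k(2^m\,\cdot)$. Then $v$ is smooth and supported in $K_1$, and
$$\tfrac12\Delta v=V_m-V_{m+1},\qquad |v|\leq\lambda_m:=C2^{-m/2}.$$
Let $A_m$ and $I_m$ be the expectations of $\int_S^TV_m(X_s)ds$ and $\int_S^T|\nabla v(X_s)|^2ds$. They are finite, since $T\leq t_n$. It\^o's formula for $v^2(X)$ and for $v(X)$ between $S$ and $T$ gives, with \eqref{energy},
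\begin{align*}
I_m&\leq\lambda_m^2+C\lambda_m\sqrt{a_nI_m}+2\lambda_m(A_m+A_{m+1}),\\
|A_{m+1}-A_m|&\leq2\lambda_m+C\sqrt{a_nI_m}.
\end{align*}
The first inequality implies $I_m\leq C2^{-m/2}(a_n+A_m+A_{m+1})$. The second then gives
$$|A_{m+1}-A_m|\leq C2^{-m/4}(a_n+A_m+A_{m+1}).$$
For each fixed $m$, we have $A_m\leq C2^{dm}a_n$. Since $\sum2^{-m/4}<\infty$, iteration from a large fixed index yields $\sup_mA_m\leq Ca_n$, and hence $I_m\leq C2^{-m/2}a_n$.

Finally, $Z_j^m$ vanishes unless $X$ meets $K_1$ during $[j,j+1]\cap[0,T_n]$. In that case It\^o's formula gives
$$Z_j^m\leq2\lambda_m+\sup_I\Big|\int_I\nabla v(X_s)\cdot dB_s\Big|+\int_{[j,j+1]\cap[S,T]}|\nabla v(X_s)|\,|b_s|\,ds .$$
We sum over these $j$, and use Proposition \ref{osc} and the Cauchy--Schwarz and Doob inequalities. The expectation of the sum is at most $C(\lambda_ma_n+\sqrt{a_nI_m})$, as required.
\end{proof}

\noindent
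We shall take for $\nu$ a part of the occupation measure, divided by a constant $c>0$. Its regularity is measured by
$$y_s^c=\frac1c\,\sup_{0<r\leq2}r^{3/2-d}\,\mu_s(\BB(X_s,r)),$$
which is a function of $(X_s,\mu_s)$.

\begin{proposition}\label{key}
Fix $K$, $L$, $u>0$, and a bounded, uniformly continuous function $g$ on $\mathcal{C}([0,u],E)$. There is a sequence $\varepsilon_m\to0$ with the following property. Let $n\geq1$ and $c>0$, let $J\subset(0,1)$ be an open interval, and set $\mathcal{J}=\{s'<t_n:\tau_{s'}\in J\}$. Suppose that:
\begin{itemize}
\item $h$ is a progressive process, $|h|\leq1$, and $h_s=0$ unless $X_s\in K$, $y_s^c\leq L$, $s+u\leq t_n$ and $\tau_s+u/a_n\leq\inf J$;
\item $\Phi$ is a random variable, $|\Phi|\leq1$, and $\Phi$ is unchanged by $R_{s,s'}$ whenever $h_s\neq0$, $s'\in\mathcal{J}$ and $X_s=X_{s'}$.
\end{itemize}
Then $|\Q_n[\Phi D_m]|\leq\varepsilon_m$ for all $m$, where
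$$D_m=\frac1{c\,a_n}\int h_s\,\one_{\mathcal{J}}(s')\,\big(g(X_s^+)-g(X_{s'}^-)\big)\,\alpha_m(ds,ds').$$
\end{proposition}
\begin{proof}
We have $\mathcal{J}=(S,T)$, where $S\leq T\leq T_n$ are the times at which $\tau$ reaches the two ends of $J$, truncated at $t_n$. Since $w\leq1$, $h_s\neq0$ implies $s+u\leq S$.

If $h_s\neq0$ and $X_s\in\BB(x,r)$ with $r\leq1$, then
$$\mu_s(\BB(x,r))\leq\mu_s(\BB(X_s,2r))\leq cL(2r)^{d-3/2}.$$
Taking the supremum over these times $s$ shows that $c^{-1}\int|h_s|\,\delta_{X_s}ds$ is $(K,3L)$-regular. After separating positive and negative parts, $a_nD_m$ is therefore a signed sum of four terms $\int_S^T\psi_{s'}V_m(X_{s'})\,ds'$. Here $V_m$ is as in Proposition \ref{approx}, with $L$ multiplied by a constant, and $\psi_{s'}$ is either $1$ or $g(X^-_{s'})$.

Consider one of these terms. Let $\delta$ be the inverse of an integer. Let $o_j$ be the largest oscillation of $\psi$ on the sets $[k\delta,(k+1)\delta]\cap[S,T]$ contained in $[j,j+1]$, with the convention $o_j=0$ if $X$ does not meet $K_1$ during $[j,j+1]\cap[0,T_n]$. By the uniform continuity of $g$ and Proposition \ref{osc}, for every $\eta>0$,
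$$\Q_n\Big[\sum_jo_j\Big]\leq(C\eta+C_\eta\delta)\,a_n .$$
Set $Y_j^m=\sum_{l\geq m}Z_j^l$. For $m_0\leq m\leq m'$, replacing $\psi$ by a constant on each interval of the grid gives
$$\Big|\int_S^T\psi_{s'}(V_m-V_{m'})(X_{s'})\,ds'\Big|\leq\sum_j\Big(\frac{\|\psi\|_\infty}{\delta}\,Y_j^m+2o_j\big(\|V_{m_0}\|_\infty+Y_j^{m_0}\big)\Big).$$
Hence, by Proposition \ref{approx},
$$\Q_n[|D_m-D_{m'}|]\leq C\big(\delta^{-1}2^{-m/4}+2^{dm_0}(\eta+C_\eta\delta)+2^{-m_0/4}\big).$$
Choosing $m_0$, $\eta$, $\delta$ and $m$ in this order, we obtain a sequence $\varepsilon_m\to0$, independent of $n$, $c$, $J$ and $h$, such that $\sup_{m'\geq m}\Q_n[|D_m-D_{m'}|]\leq\varepsilon_m$.

Define $D$ as $D_m$, with $\alpha$ in place of $\alpha_m$. By Remark \ref{progressive} and Fatou's lemma, $\Q_n[|D_m-D|]\leq\varepsilon_m$. In the same way, the first bound of Proposition \ref{approx} shows that $\int|h_s|\one_{\mathcal{J}}(s')\,d\alpha$ is $\Q_n$-integrable. Now, on the domain of integration, $R_{s,s'}$ preserves $h_s$, $\tau_{s'}$ and $\Phi$, and it exchanges $g(X_s^+)$ and $g(X_{s'}^-)$. Proposition \ref{reversal} gives $\Q_n[\Phi D]=0$.
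\end{proof}

\section{The path seen from a typical time}\label{sec3}
For $s\leq T_n$, let $X^s\in\mathcal{C}(\R,E)$ be the path $r\mapsto X_{((s+r)\vee0)\wedge T_n}$. On the space $[0,1]\times[0,\infty]\times E\times\mathcal{C}(\R,E)$, with coordinates $(\tau,y,b,\omega)$, consider the random measures
$$\Pi_n=\frac1{a_n}\int_0^{T_n}\delta_{(\tau_s,\,y_s^{a_n},\,b_s,\,X^s)}\,ds,\qquad\Theta_n=w(\omega_0)\,.\,\Pi_n .$$
The image of $\Theta_n$ by $\tau$ is dominated by Lebesgue measure on $[0,1]$. By Proposition \ref{osc} and Ascoli's theorem, the mean measures of the $\Theta_n$ are tight. After extraction of a subsequence, we can thus suppose that $\Theta_n$ converges in law to a random measure $\Theta$. Expectation with respect to the limit law is denoted $\E$.

Set $\Pi=w(\omega_0)^{-1}\one_{\omega_0\neq\infty}\,.\,\Theta$. This measure disintegrates as $\Pi=\int_0^1\Pi_\tau\,d\tau$. Let $\rho$ and $\rho_\tau$ be the images of $\Pi$ and $\Pi_\tau$ by $\omega_0$. Then $\mu_{T_n}/a_n$ converges in law to $\rho$ for the vague topology, jointly with $\Theta_n$.

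We write $\omega^\pm=(\omega_{\pm r})_{r\geq0}$. A function is called \emph{local} if it is bounded and continuous, depends on $\omega$ only through a bounded interval of time, and vanishes unless $\omega_0$ lies in some compact subset of $\R^d$. Compactly supported functions on $\R^d$ are extended by $0$ at $\infty$.

\begin{proposition}\label{basic}
Almost surely, the following properties hold.
\begin{enumerate}
\item The functions $y$ and $|b|^2$ are $\Pi$-integrable on $\{\omega_0\in K\}$, for every $K$.
\item For $v\in\R$ and measurable $G\geq0$, $\Pi[G(\theta_v\omega)\one_{\omega_v\neq\infty}]=\Pi[G(\omega)\one_{\omega_{-v}\neq\infty}]$.
\item Let $f\in\mathcal{C}_c^\infty(\R^d)$ and $u>0$. Let $F$ be a bounded measurable function of $\omega^-$, vanishing unless $\omega_0\in K$. Then
\begin{equation}\label{ito}
\Pi\Big[F\,\Big(f(\omega_u)-f(\omega_0)-\frac12\int_0^u\Delta f(\omega_v)\,dv\Big)\Big]=\int_0^u\Pi\big[(F\circ\theta_{-v})\;b\cdot\nabla f(\omega_0)\big]\,dv .
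\end{equation}
\item The measure $\rho$, and $\rho_\tau$ for almost every $\tau$, has a density in $L^2_{\mathrm{loc}}(\R^d)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $|b|^2$, this follows from \eqref{energy} and Fatou's lemma. The bound \eqref{energy} also allows us to pass to the limit in expressions which are linear in $b$.

If $d=1$, $y$ is bounded on $\{\omega_0\in K\}$. If $d\geq2$, then
\begin{equation}\label{ybound}
y_s^c\leq\frac2c\int_0^s|X_s-X_r|^{-3/2}\,\one_{|X_s-X_r|\leq2}\,dr .
\end{equation}
For $0<\eta\leq1$, let $\phi(z)=\chi(z)(|z|^2+\eta)^{1/4}$, where $\chi$ is smooth, equal to $1$ on $\BB(0,2)$ and supported in $\BB(0,3)$. Put $q(z)=(|z|^2+\eta)^{-3/4}$. On $\BB(0,2)$ one has $\Delta\phi\geq q/4$ and $|\nabla\phi|^2\leq q$. Hence, uniformly in $\eta$,
$$\tfrac12\Delta\phi+b\cdot\nabla\phi\geq\tfrac1{16}\,q\,\one_{\BB(0,2)}-C(1+|b|^2)\one_{\BB(0,3)} .$$
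Apply It\^o's formula to $s\mapsto\phi(X_s-X_r)$ on $[r,T_n]$, on the event $\{r<T_n,\,X_r\in K_2\}$. Take expectations, integrate in $r$, and let $\eta\to0$. This gives
$$\Q_n\Big[\int_0^{T_n}y_s^{a_n}\one_K(X_s)\,ds\Big]\leq\frac C{a_n}\,\Q_n\Big[\mu_{T_n}(K_2)\Big(1+\int_0^{T_n}(1+|b_s|^2)\one_{K_5}(X_s)\,ds\Big)\Big]\leq Ca_n,$$
and Fatou's lemma applies again.

(2) If $G$ and $G\circ\theta_v$ are both local, their integrals under $\Pi_n$ differ by $O(1/a_n)$.

(3) Let $F$ be local. Apply It\^o's formula on $[s,s+u]$ and integrate in $s$. The two sides of \eqref{ito}, written for $\Pi_n$, then differ by
$$\frac1{a_n}\int_0^{T_n}\Big(\int_{(r-u)\vee0}^rF(X^s)\,ds\Big)\nabla f(X_r)\cdot dB_r$$
and by terms coming from the two ends of $[0,T_n]$. All of these are $O(a_n^{-1/2})$ in $L^1(\Q_n)$. Here and in (2), we first obtain the identity for a countable family of test functions and times. It extends by continuity and by the monotone class theorem.

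(4) Apply It\^o's formula to $f(X)$ between the times at which $\tau$ reaches two rational levels, truncated at $T_n$, and pass to the limit. This shows that $\Pi_\tau[\frac12\Delta f(\omega_0)+b\cdot\nabla f(\omega_0)]=0$ for almost every $\tau$. In the sense of distributions,
$$\tfrac12\Delta\rho_\tau=\operatorname{div}(\beta_\tau\rho_\tau),\qquad\text{where }\beta_\tau(\omega_0)=\Pi_\tau[b\,|\,\omega_0]\text{ and }\beta_\tau\in L^2_{\mathrm{loc}}(\rho_\tau).$$
Locally, $\rho_\tau$ is thus the sum of a harmonic function and the convolution of a restriction of $\beta_\tau\rho_\tau$ with a kernel bounded by $C|x|^{1-d}$. Hence it has a density in $L^r_{\mathrm{loc}}$ for some $r>1$.

Whenever $\rho_\tau\in L^r_{\mathrm{loc}}$, the product $(\beta_\tau\sqrt{\rho_\tau})\sqrt{\rho_\tau}$ is in $L^{2r/(r+1)}_{\mathrm{loc}}$. Young's inequality then gives $\rho_\tau\in L^{r'}_{\mathrm{loc}}$ for $\frac1{r'}>\frac12+\frac1{2r}-\frac1d$. The fixed point of this recursion is $\frac1r=1-\frac2d<\frac12$, so we reach $L^2_{\mathrm{loc}}$ in finitely many steps. The same argument applies to $\rho$.
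\end{proof}

\noindent
From now on we identify these measures with their densities. The next result is the core of the paper.

\begin{theorem}\label{bulk}
Almost surely, $\sqrt\rho\in H^1_{\mathrm{loc}}(\R^d)$, and there is a probability kernel $(\kappa_x)_{x\in\R^d}$ such that, for $\rho$-almost every $x$:
\begin{itemize}
\item under $\Pi$ and given $\omega_0=x$, the paths $\omega^+$ and $\omega^-$ are independent, with the same law $\kappa_x$;
\item $\kappa_x$ solves the martingale problem for $\frac12\Delta+\frac{\nabla\rho}{2\rho}\cdot\nabla$, stopped at the exit from any bounded open set.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: the reversal identity in the limit.} Let $H$ be a local function of $(y,\omega^-)$, with $|H|\leq1$, vanishing unless $\omega_0\in K$ and $y\leq L$. Let $g$ be as in Proposition \ref{key}, and write $g^\pm=g(\omega^\pm)$. For bounded $F$, let $\rho_\tau^F(x)$ be a jointly measurable density of $\Pi_\tau[F\,\one_{\omega_0\in dx}]$. Define
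$$\Xi(\tau,\tau')=\int_{\R^d}\big(\rho_\tau^{Hg^+}\rho_{\tau'}-\rho_\tau^H\rho_{\tau'}^{g^-}\big)\,dx .$$
Note that $\iint|\Xi|\,d\tau\,d\tau'\leq C\|\rho\|_{L^2(K)}^2$.

Take $0\leq\tau_1<\tau_2<\tau_3<\tau_4\leq1$, and set $I=(\tau_1,\tau_2)$, $J=(\tau_3,\tau_4)$. Let $\mathcal{G}(\tau_1,\tau_4)$ be the $\sigma$-algebra generated by $\rho$ and by the variables $\Pi[F]$, where $F$ is a local function of $(\tau,y,\omega)$ which vanishes for $\tau$ in a neighbourhood of $[\tau_1,\tau_4]$. Let $\Phi$, with $|\Phi|\leq1$, be a continuous function of finitely many of these variables and of finitely many integrals $\rho[f]$, $f\in\mathcal{C}_c(\R^d)$.

The same function of $\Pi_n$ is, for $n$ large, unchanged by $R_{s,s'}$ when $\tau_s\in I$ and $s'\in\mathcal{J}$. Indeed, the reversal preserves $(X_r,\mu_r)$ for $r\notin(s,s')$, and hence also $\tau_r$, $y_r^{a_n}$, $T_n$ and $\mu_{T_n}$. It keeps the clock in $[\tau_1,\tau_4]$ during $[s,s']$. Lastly, a fixed gap on the clock corresponds to a gap in time which tends to infinity with $n$.

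We can therefore apply Proposition \ref{key} with $c=a_n$ and $h_s=H(y_s^{a_n},X_s^-)\one_{\tau_s\in I}\one_{s+u\leq t_n}$. The variable $D_m$ is a bounded double integral with respect to $\Pi_n$. Since the $\tau$-marginal of $\Pi$ has no atoms, letting $n\to\infty$ gives $|\E[\Phi D_m^\infty]|\leq\varepsilon_m$, where
$$D_m^\infty=\int_Id\tau\int_Jd\tau'\iint p_m(x-x')\big(\rho_\tau^{Hg^+}(x)\rho_{\tau'}(x')-\rho_\tau^H(x)\rho_{\tau'}^{g^-}(x')\big)\,dx\,dx' .$$
By density, the bound holds for all $\mathcal{G}(\tau_1,\tau_4)$-measurable $\Phi$ with $|\Phi|\leq1$. By Proposition \ref{basic}~(4), $D_m^\infty$ tends to $\int_I\int_J\Xi$ and is dominated by $C\|\rho\|^2_{L^2(K_1)}$. Writing $\Omega_N=\{\|\rho\|_{L^2(K_1)}\leq N\}$, we obtain
\begin{equation}\label{twopar}
\E\Big[\one_{A\cap\Omega_N}\int_I\int_J\Xi(\tau,\tau')\,d\tau'\,d\tau\Big]=0\qquad\text{for all }A\in\mathcal{G}(\tau_1,\tau_4).
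\end{equation}

\emph{Step 2: the identity holds pointwise.} Fix a rational $\sigma\in(0,1)$. The $\sigma$-algebra $\mathcal{G}(\tau_1,\tau_4)$ increases with $\tau_1$ and decreases with $\tau_4$. Hence the sets $(\tau_1,\tau_2]\times[\tau_3,\tau_4)\times A$, with $\tau_2<\sigma<\tau_3$ and $A\in\mathcal{G}(\tau_1,\tau_4)$, form a $\pi$-system. By \eqref{twopar}, the finite signed measure with density $\one_{\Omega_N}\Xi$ on $\{\tau<\sigma<\tau'\}$ vanishes on the $\sigma$-algebra $\mathcal{H}$ generated by these sets.

For a local function $F$ of $(y,\omega)$, one has, almost everywhere,
$$\Pi_\tau[F]=\lim_{k\to\infty}k\int_{(\tau-1/k)\vee0}^\tau\Pi_r[F]\,dr,\qquad\Pi_{\tau'}[F]=\lim_{k\to\infty}k\int_{\tau'}^{(\tau'+1/k)\wedge1}\Pi_r[F]\,dr .$$
The integrals on the right are continuous in $(\tau,\tau')$ and $\mathcal{G}(\tau,\tau')$-measurable, so they are $\mathcal{H}$-measurable. Now $\Xi(\tau,\tau')$ is a measurable function of the $(y,\omega)$-marginals of $\Pi_\tau$ and $\Pi_{\tau'}$. It is thus almost everywhere equal to an $\mathcal{H}$-measurable function. Consequently, almost surely, $\Xi(\tau,\tau')=0$ for almost all $\tau<\tau'$.

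\emph{Step 3: the Markov property.} Let $H$ and $g$ run over countable determining families. Since $y<\infty$ $\Pi$-almost everywhere, the equality $\Xi=0$ extends to all bounded measurable functions $H$ of $\omega^-$ which vanish unless $\omega_0$ is in a compact set. Multiplying $H$ by functions of $\omega_0$, we get, for every bounded measurable function $H$ of $\omega^-$,
\begin{equation}\label{pointwise}
\rho_\tau^{Hg^+}(x)\,\rho_{\tau'}(x)=\rho_\tau^H(x)\,\rho_{\tau'}^{g^-}(x)\qquad\text{for almost all $x$ and $\tau<\tau'$.}
\end{equation}
On the set $S_x=\{\tau:\rho_\tau(x)>0\}$, define $k^\pm(\tau)=\rho_\tau^{g^\pm}(x)/\rho_\tau(x)$. For $H=1$, \eqref{pointwise} says that $k^+(\tau)=k^-(\tau')$ for almost all $\tau<\tau'$ in $S_x$. This forces $k^+$ and $k^-$ to be almost everywhere equal on $S_x$ to one constant $k_g(x)$. Returning to \eqref{pointwise}, we find $\rho_\tau^{Hg^+}=k_g\,\rho_\tau^H$ and $\rho_\tau^{g^-}=k_g\,\rho_\tau$. Integration in $\tau$ gives
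$$\Pi[g^+\,|\,\omega^-]=k_g(\omega_0)=\Pi[g^-\,|\,\omega_0],$$
which is the first assertion about $\kappa$.

\emph{Step 4: the martingale problem.} By Step 3, the left-hand side of \eqref{ito} is $u\,\Pi[F\,\ell_u(\omega_0)]$, for a function $\ell_u$ which does not depend on $F$. By Proposition \ref{basic}~(2), the right-hand side is at most $u\,\|F\|_{L^2(\Pi)}\|b\cdot\nabla f(\omega_0)\|_{L^2(\Pi)}$. Hence $\ell_u(\omega_0)$ is bounded in $L^2(\Pi)$. Taking $F$ local, we see that $\ell_u(\omega_0)$ converges weakly to $\Pi[b\,|\,\omega^-]\cdot\nabla f(\omega_0)$ as $u\to0$. A weak limit of functions of $\omega_0$ is a function of $\omega_0$. Therefore
\begin{equation}\label{beta}
\Pi[b\,|\,\omega^-]=\beta(\omega_0)\qquad\text{for some }\beta\in L^2_{\mathrm{loc}}(\rho).
\end{equation}

Set $\LL=\frac12\Delta+\beta\cdot\nabla$ and $N_u=f(\omega_u)-f(\omega_0)-\int_0^u\LL f(\omega_v)\,dv$. By \eqref{beta} and Proposition \ref{basic}~(2), \eqref{ito} becomes $\Pi[FN_u]=0$. After a further shift, $\Pi[G\,(N_{v+u}-N_v)]=0$ for $v\geq0$ and every bounded function $G$ of $(\omega_r)_{r\leq v}$ which vanishes unless $\omega_0$ and $\omega_v$ are in $K$. We disintegrate with respect to $\omega_0$, and approximate exit times from above by dyadic times. It follows that, for $\rho$-almost every $x$, $\kappa_x$ solves the stopped martingale problems for $\LL$.

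\emph{Step 5: the drift.} For $f,\phi\in\mathcal{C}_c^\infty(\R^d)$, Proposition \ref{basic}~(2) and Step 3 give
$$\Pi[f(\omega_0)\phi(\omega_u)]=\Pi[f(\omega_{-u})\phi(\omega_0)]=\Pi[f(\omega_u)\phi(\omega_0)].$$
The left-hand side is equal to $\rho[f\phi]+\int_0^u\Pi[f(\omega_{-v})\LL\phi(\omega_0)]\,dv$, and the right-hand side has the same expression with $f$ and $\phi$ exchanged. Differentiating at $u=0$ gives $\rho[f\LL\phi]=\rho[\phi\LL f]$.

Taking $\phi=1$ near the support of $f$, we get $\rho[\LL f]=0$. Applied to the product $f\phi$, this yields $2\rho[f\LL\phi]=-\rho[\nabla f\cdot\nabla\phi]$. Finally, take for $\phi$ a coordinate function near the support of $f$. We obtain $\nabla\rho=2\beta\rho$ in the sense of distributions. In particular $|\nabla\sqrt{\rho+\eta}|\leq|\beta|\sqrt\rho$ for all $\eta>0$, so that $\sqrt\rho\in H^1_{\mathrm{loc}}$.
\end{proof}

\section{A universal penalisation theorem}\label{sec4}
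The convergence \eqref{conv} concerns the beginning of the path, which has no weight in $\Pi$. To reach it, we reverse loops which start at an early time and end at a typical one.

For an open neighbourhood $U$ of $0$, let $\mathcal{P}_U$ be the set of Radon measures which have a strictly positive, locally Lipschitz density on $U$. Let $g$ be a bounded, uniformly continuous function on $\mathcal{C}([0,u],E)$, which vanishes on the paths leaving some fixed compact subset of $U$. For $\rho\in\mathcal{P}_U$, the quantity $\PP_x^\rho[g]$ only involves the drift on a set where it is bounded. It is thus determined by the stopped martingale problem, and it is continuous in $x$ (see \cite{SV}).

\begin{proposition}\label{initial}
Let $(\Q_n)$ be admissible. Suppose either that $d=1$, or that for every $s$ the densities $\W[\Gamma_n|\F_s]$, $n\geq1$, are uniformly integrable. Let $U$ and $g$ be as above. If $(g(X),\mu_{T_n}/a_n)$ converges in law under $\Q_n$ to $(G,\rho)$, then
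$$\E[G\,|\,\rho]=\PP_0^\rho[g]\qquad\text{on the event }\{\rho\in\mathcal{P}_U\}.$$
\end{proposition}
\begin{proof}
We can suppose that $\Theta_n$ converges jointly with these variables. Put $\gamma(x)=\kappa_x[g]$. By Theorem \ref{bulk}, on $\{\rho\in\mathcal{P}_U\}$ we may take $\gamma(x)=\PP_x^\rho[g]$ for $x\in U$. Let $\chi:\R^d\to[0,1]$ be continuous, with compact support in $U$ and $\chi(0)=1$. Let $\Phi$ be a vaguely continuous function of a measure, with $|\Phi|\leq1$. The variable $\Phi(\mu_{T_n}/a_n)$ is invariant under all reversals $R_{s,s'}$ with $s'<T_n$.

Assume first the uniform integrability. We can then suppose that $X$ also converges jointly. Its limit law is locally absolutely continuous with respect to $\W$, and $G=g(X)$. Fix $t>0$, and apply Proposition \ref{key} with
$$c=1,\qquad h_s=\chi(X_s)\one_{s\leq t}\one_{y_s^1\leq L},\qquad J=\big((t+u)/a_n,\,1\big).$$
By uniform integrability, each $h_s$ can be approximated by continuous functions of the path in $L^1(\Q_n)$, uniformly in $n$. We may therefore let $n\to\infty$, and we get
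$$\Big|\E\Big[\Phi(\rho)\int_0^th_s\Big(g(X_s^+)\,(p_m*\rho)(X_s)-\big(p_m*(\gamma\rho)\big)(X_s)\Big)ds\Big]\Big|\leq\varepsilon_m .$$
This extends to measurable $\Phi$. We choose $\Phi$ vanishing unless $\rho\in\mathcal{P}_U$ and $\rho\leq N$ on a fixed compact neighbourhood, in $U$, of the support of $\chi$. For each $s$, $y_s^1$ is finite $\W$-almost surely; for $d\geq2$ this follows by taking expectations in \eqref{ybound}. Letting $m\to\infty$ and then $L\to\infty$, we obtain
$$\E\Big[\Phi(\rho)\int_0^t\chi(X_s)\rho(X_s)\big(g(X_s^+)-\gamma(X_s)\big)\,ds\Big]=0 .$$
Divide by $t$ and let $t\to0$. This gives $\E[\Phi(\rho)\rho(0)(G-\gamma(0))]=0$, which proves the claim.

Assume now $d=1$. Choose $c_n\in(0,1]$ so small that $\sup_{s\leq c_n}(|X_s|+|g(X_s^+)-g(X)|)$ tends to $0$ in $\Q_n$-probability. In dimension one, $y_s^{c_n}\leq\sqrt2$ for $s\leq c_n$. Proposition \ref{key} therefore applies with $c=c_n$, $h_s=\chi(X_s)\one_{s\leq c_n}$ and $J=((1+u)/a_n,1)$. In the limit,
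$$\big|\E\big[\Phi(\rho)\big(G\,(p_m*\rho)(0)-(p_m*(\gamma\rho))(0)\big)\big]\big|\leq\varepsilon_m .$$
We choose $\Phi$ as before and let $m\to\infty$.
\end{proof}

\noindent
We can now show that the limit of a penalisation is determined by the law of large numbers for the occupation measure.

\begin{theorem}\label{thmpen}
Let $d\leq3$. For $t\geq1$, let $\Gamma_t\geq0$ be an occupation functional at time $t$, with $0<\W[\Gamma_t]<\infty$, and define $\Q_t$ by \eqref{pen}. Suppose that:
\begin{itemize}
\item the entropy $\Q_t[\log(\Gamma_t/\W[\Gamma_t])]$ is $O(t)$;
\item under $\Q_t$, $\mu_t/t$ converges in law, for the vague topology, to $\rho(x)dx$, where $\rho$ is a random element of $\mathcal{P}$ with law $\Lambda$.
\end{itemize}
Set $\Q_\infty=\int\PP_0^\rho\,\Lambda(d\rho)$. Then the following statements hold.
\begin{enumerate}
\item If $d=1$, $\Q_t$ converges weakly on $\Omega$ to $\Q_\infty$.
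\item For every sequence $t_n\to\infty$, these three conditions are equivalent:
\begin{enumerate}
\item $\Q_{t_n}[A]$ has a limit, for all $s\geq0$ and $A\in\F_s$;
\item for all $s\geq0$, the densities of $\Q_{t_n}$ on $\F_s$ are uniformly integrable;
\item $\Q_{t_n}[A]\to\Q_\infty[A]$, for all $s\geq0$ and $A\in\F_s$.
\end{enumerate}
\item If the weights are defined on the whole of $\Omega$ and satisfy $C^{-1}\Gamma_t\leq\Gamma_t\circ\theta_1\leq C\,\Gamma_t$, with $C$ independent of $t$, then \eqref{conv} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\rho$ is integrable, $\PP_0^\rho$ does not explode, and $\Q_\infty$ is a probability measure on $\Omega$. Let $t_n\to\infty$, and take $w=1$ and $a_n=t_n$, so that $T_n=t_n$. The entropy of $\Q_{t_n}$ is equal to $\frac12\Q_{t_n}[\int_0^{t_n}|b_s|^2ds]$ (see \cite{Fo}). Hence the sequence is admissible.

Suppose that $d=1$ or that (b) holds. Proposition \ref{initial}, with $U=\R^d$, shows that $\Q_{t_n}[g]\to\Q_\infty[g]$ for every $u$ and every bounded, uniformly continuous $g$ with bounded support in $\mathcal{C}([0,u],\R^d)$. This implies weak convergence, and proves (1). Under (b), weak convergence implies (c), by approximating $\one_A$ in $L^1(\W)$ by bounded continuous functions. Clearly (c) implies (a), and (a) implies (b) by the Vitali--Hahn--Saks theorem.

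For (3), we check (b). Let $z(x)=\W_x[\Gamma_t]$, let $(P_s)$ be the Brownian semigroup, and let $s\geq1$ be an integer. The assumption and the Markov property give
$$\W[\Gamma_t|\F_s]\leq C^sz(X_s),\qquad z\leq C^sP_sz,\qquad P_{5s}z(0)\leq C^{5s}z(0).$$
Comparing the Gaussian kernels, one has $P_sz(x)\leq5^{d/2}e^{|x|^2/8s}P_{5s}z(0)$. The density of $\Q_t$ on $\F_s$ is therefore at most $5^{d/2}C^{7s}e^{|X_s|^2/8s}$. This bound is $\W$-integrable and does not depend on $t$.
\end{proof}

\noindent
As an illustration, we obtain convergence for mean-field weights without any assumption of smoothness, concavity or nondegeneracy.

\begin{corollary}
Let $d\leq3$. Let $\Psi$ be a function on the sub-probability measures on $\R^d$, which is vaguely continuous, and Lipschitz for the total variation norm. Suppose that $\Psi(\varphi^2dx)-\frac12\int|\nabla\varphi|^2$ has exactly one maximiser $\varphi$ among the nonnegative functions in $H^1(\R^d)$ with $\|\varphi\|_2\leq1$, and that $\varphi\neq0$. Then $\varphi^2\in\mathcal{P}$, and \eqref{conv} holds for $\Gamma_t=\exp(t\Psi(\mu_t/t))$, with $\Q_\infty=\PP_0^{\varphi^2}$.
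\end{corollary}
\begin{proof}
The function $\Psi$ is bounded, which gives the entropy condition. The measure $\mu_t-\mu_t\circ\theta_1$ has total variation at most $2$, which gives the condition in (3). By the Donsker--Varadhan principle on the vaguely compact space of sub-probability measures (see \cite{DV}, \cite{MV}) and Varadhan's lemma, $\mu_t/t$ converges to $\varphi^2dx$ in probability under $\Q_t$.

For $f\in\mathcal{C}_c^\infty(\R^d)$, compare $\varphi$ with $|\varphi+\eta f|/(1\vee\|\varphi+\eta f\|_2)$ and let $\eta\to0$ from both sides. Maximality gives $|\int\nabla\varphi\cdot\nabla f|\leq C\int\varphi|f|$, that is, $|\Delta\varphi|\leq C\varphi$. By elliptic regularity and Harnack's inequality, $\varphi$ is strictly positive and of class $\mathcal{C}^1$.
\end{proof}

\begin{remark}
The entropy condition holds when one conditions on any event of $\sigma(X_t,\mu_t)$ of probability at least $e^{-Ct}$. Thus (1) is a Gibbs conditioning principle, from time zero, for arbitrary constraints on the local times. Proposition \ref{initial} also covers densities $\rho$ which vanish somewhere, as happens with hard obstacles, and normalisations $a_n$ much smaller than $t_n$. It then identifies the limit up to the exit from $U$.
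\end{remark}

\section{A decomposition of occupation martingales}\label{sec5}
Every nonnegative $\W$-martingale is the density process of a unique finite measure on $\Omega$. We call the martingale \emph{transient} if this measure is carried by $\{|X_t|\to\infty\}$. The following result is our de Finetti theorem. It includes the null recurrent case.

\begin{theorem}\label{thmdF}
Let $d\leq3$. Let
$$M_t=\exp\Big(\int_0^tb_s\cdot dX_s-\frac12\int_0^t|b_s|^2ds\Big)$$
be an occupation martingale such that $|b_s|\leq\bar b(X_s)$, for some continuous function $\bar b$. Then
\begin{equation}\label{decomp}
M_t=\int M_t^\rho\,\Lambda(d\rho)+M_t',
\end{equation}
where $\Lambda$ is a finite measure on the recurrent functions $\rho\in\mathcal{P}$ with $\rho(0)=1$, and $M'$ is a transient occupation martingale. This decomposition is unique, and $\Lambda$-almost every $\rho$ satisfies $|\nabla\rho|\leq2\bar b\,\rho$.
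\end{theorem}
\begin{proof}
Let $\Q$ be the probability measure with density process $M$. Set $\BB_j=\BB(0,j)$ and $\mathcal{R}=\{\liminf_{t\to\infty}|X_t|<\infty\}$. The drift is bounded on $\BB_{j+2}$. By Girsanov's theorem, there is thus $c_j\in(0,1]$ such that for every stopping time $S$,
$$\Q[\mu_{S+1}(\BB_1)-\mu_S(\BB_1)\,|\,\F_S]\geq c_j\qquad\text{on }\{S<\infty,\ X_S\in\BB_{j+1}\}.$$
This has two consequences. First, by the conditional Borel--Cantelli lemma, $\mu_\infty(\BB_1)=\infty$ almost surely on $\mathcal{R}$. Second, integrating over the deterministic times which precede a stopping time $T$, we get
$$c_j\,\Q[\mu_T(\BB_{j+1})]\leq\Q[\mu_T(\BB_1)]+1 .$$

Choose a continuous $w:\R^d\to(0,1]$, equal to $1$ on $\BB_1$, and at most $2^{-j}c_j$ outside $\BB_j$ for all $j\geq2$. Take $a_n=n$, and take $t_n\geq n$ so large that $\Q[\mathcal{R}\cap\{\mu_{t_n}[w]<n\}]\to0$. The sequence $\Q_n=M_{t_n}.\W$ is admissible, because the drift is locally bounded. Its densities on $\F_s$ are equal to $M_s$ for $n$ large. Since $\mu_{T_n}(\BB_1)\leq n$, we also have, for $j\geq2$,
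\begin{equation}\label{tail}
\Q\big[\mu_{T_n}[w\,\one_{\BB_j^c}]\big]\leq2^{1-j}(n+1).
\end{equation}

The measure $\Theta_n$ is $\F_{t_n}$-measurable, so we can consider $(X,\Theta_n)$ under $\Q$ and extract a limit $(X,\Theta)$. The law of the first coordinate is fixed, hence the convergence holds jointly with $\one_{\mathcal{R}}$. Off $\mathcal{R}$, the measure $\mu_\infty$ is locally finite, so $\rho=0$. On $\mathcal{R}$, we have $\mu_{T_n}[w]=n$ outside an event of vanishing probability, and \eqref{tail} gives $\rho[w]=1$. Thus $\mathcal{R}=\{\rho\neq0\}$ almost surely.

The inequality $|b|\leq\bar b(\omega_0)$ passes to the limit $\Pi$. By \eqref{beta} and Step 5 of the proof of Theorem \ref{bulk}, $|\nabla\rho|\leq2\bar b\,\rho$. The functions $\log(\rho+\eta)$ are then locally Lipschitz, uniformly in $\eta>0$. Hence either $\rho=0$ or $\rho\in\mathcal{P}$.

By Proposition \ref{initial} with $U=\R^d$, on $\{\rho\neq0\}$ the conditional law of $X$ given $\rho$ agrees with $\PP_0^\rho$ up to the exit from every ball. Therefore $\PP_0^\rho$ does not explode and is this conditional law. It is carried by $\mathcal{R}$, so $\rho$ is recurrent. Let $\Lambda$ be the distribution of $\rho/\rho(0)$ restricted to the event $\{\rho\neq0\}$. We have proved
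\begin{equation}\label{mixture}
\one_{\mathcal{R}}\,.\,\Q=\int\PP_0^\rho\,\Lambda(d\rho).
\end{equation}
Taking densities on $\F_t$ gives \eqref{decomp}, where $M'$ is the density process of $\one_{\mathcal{R}^c}.\Q$. It is an occupation martingale, since the other two terms are.

Finally, any decomposition of the stated form implies \eqref{mixture}. By the ratio ergodic theorem, under $\PP_0^\rho$ the measure $\mu_t/\mu_t(\BB_1)$ converges vaguely, almost surely, to a multiple of $\rho$. So $\rho$ is a measurable function of the path, and \eqref{mixture} determines $\Lambda$.
\end{proof}

\begin{corollary}
Let $d\leq3$, and let $\Q$ be a probability measure on $\Omega$ under which $X$ is a Brownian motion started at $0$, with an adapted drift satisfying $|b_s|\leq\bar b(X_s)$ for a continuous function $\bar b$. Suppose that $\liminf|X_t|<\infty$, $\Q$-almost surely. Then $\Q$ is a mixture of recurrent reversible diffusions $\PP_0^\rho$ if and only if, for every $t$, its density on $\F_t$ is a function of $(X_t,\mu_t)$.
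\end{corollary}

\noindent
Let us come back to the measure $\mathcal{Q}$. Put $Y=|X|$ if $d=1$, and $Y=\log_+|X|$ if $d=2$. This is a submartingale of class $(\Sigma)$ whose increasing process tends to infinity. Let $\mathcal{Q}$ be the associated $\sigma$-finite measure, and let $g_a=\sup\{t:Y_t\leq a\}$ for $a>0$. By Propositions 3.2 and 3.4 of \cite{NN}, $\mathcal{Q}$ is carried by $\{|X_t|\to\infty\}$, and for every nonnegative $\F_t$-measurable $Z$,
\begin{equation}\label{master}
\mathcal{Q}[Z\,\one_{g_a\leq t}]=\W[Z\,(Y_t-a)_+].
\end{equation}

\begin{remark}
For $d\leq2$, compare \eqref{decomp} with the decomposition in Proposition 4.1 of \cite{NN}. The measures $\PP_0^\rho$ are mutually singular and are carried by $\mathcal{R}$, and $\W=\PP_0^1$. Hence the uniformly integrable term is the constant $\Lambda(\{1\})$, and the term attached to $\mathcal{Q}$ is a part of $M'$. The recurrent part of the third, singular term is exactly $\int_{\rho\neq1}M_t^\rho\,\Lambda(d\rho)$.
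\end{remark}

\noindent
The measure attached to $M'$ need not be absolutely continuous with respect to $\mathcal{Q}$, as Brownian motion with a constant drift shows. The following elementary consequence of \eqref{master} shows that it becomes so if the path is only observed up to the first integer time after its last visit to a ball. The density is again an occupation functional.

\begin{proposition}
Let $d\leq2$, and let $\Q$ be the measure attached to an occupation martingale $M$. For every $a>0$ and every integer $n\geq1$, there is an occupation functional $F_n\geq0$ at time $n$ such that, for all nonnegative $\F_n$-measurable $Z$,
$$\Q[Z\,\one_{n-1<g_a\leq n}]=\mathcal{Q}[Z\,F_n\,\one_{n-1<g_a\leq n}].$$
\end{proposition}
\begin{proof}
The density on $\F_n$ of $\one_{g_a\leq n}.\Q$ is the decreasing limit $H_n$, as $k\to\infty$, of the variables $\W[M_k\one_{Y>a\text{ on }(n,k]}\,|\,\F_n]$. By the Markov property, $H_n$ is an occupation functional at time $n$. It vanishes almost surely on $\{Y_n\leq a\}$. Set $F_n=\one_{Y_n>a}H_n/(Y_n-a)$, and let $A\in\F_n$ be the event that $Y\leq a$ at some time in $(n-1,n]$. By \eqref{master}, both sides are equal to $\W[Z\,\one_AH_n]$.
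\end{proof}

\section{The case $d\geq4$}\label{sec6}
Without double points, the occupation measure retains the whole path, and the preceding results break down.

\begin{proposition}
Let $d\geq4$. Then every $\F_t$-measurable random variable is an occupation functional at time $t$. Statement (2) of Theorem \ref{thmpen} and Theorem \ref{thmdF} are false in dimension $d$.
\end{proposition}
\begin{proof}
By \cite{DEK}, $X$ is $\W$-almost surely injective. For an injective path on $[0,t]$ started at $0$, the support of $\mu_t$ is a simple arc with one end at $0$. The point $X_s$ is the end of the initial subarc of mass $s$. The map from the path to $\mu_t$ is therefore injective on a Borel set of full measure, and it has a Borel inverse by the Lusin--Souslin theorem. This proves the first assertion.

Let $J$ be a nonzero antisymmetric matrix, and let $\Q$ be the law of the solution of
$$dX_t=dB_t+(JX_t-X_t)\,dt,\qquad X_0=0.$$
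Its density process $M$ is an occupation martingale, with a locally bounded drift and entropy $O(t)$. The process is ergodic, with invariant density $\rho(x)=\pi^{-d/2}e^{-|x|^2}$. The weights $\Gamma_t=M_t$ satisfy the two assumptions of Theorem \ref{thmpen}, and \eqref{conv} holds with limit $\Q$. But $\Q\neq\PP_0^\rho$, since the drift of $\PP_0^\rho$ is $-x$. Likewise, a decomposition \eqref{decomp} would have $M'=0$, and by the ergodic theorem $\Lambda$ would be the unit mass at $\rho/\rho(0)$. This would again give $\Q=\PP_0^\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D. Aldous, \emph{Brownian excursion conditioned on its local time}, Electron. Comm. Probab. \textbf{3} (1998), 79--90.

\bibitem{BDS} E. Bolthausen, J.-D. Deuschel and U. Schmock, \emph{Convergence of path measures arising from a mean field or polaron type interaction}, Probab. Theory Related Fields \textbf{95} (1993), 283--310.

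\bibitem{BKM} E. Bolthausen, W. K\"onig and C. Mukherjee, \emph{Mean-field interaction of Brownian occupation measures II: a rigorous construction of the Pekar process}, Comm. Pure Appl. Math. \textbf{70} (2017), 1598--1629.

\bibitem{Ch} X. Chen, \emph{Random walk intersections: large deviations and related topics}, Amer. Math. Soc., 2010.

\bibitem{CCC} I. Csisz\'ar, T. Cover and B.-S. Choi, \emph{Conditional limit theorems under Markov conditioning}, IEEE Trans. Inform. Theory \textbf{33} (1987), 788--801.

\bibitem{DF} P. Diaconis and D. Freedman, \emph{De Finetti's theorem for Markov chains}, Ann. Probab. \textbf{8} (1980), 115--130.

\bibitem{DV} M. Donsker and S. R. S. Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time, III}, Comm. Pure Appl. Math. \textbf{29} (1976), 389--461.

\bibitem{DEK} A. Dvoretzky, P. Erd\H{o}s and S. Kakutani, \emph{Double points of paths of Brownian motion in $n$-space}, Acta Sci. Math. Szeged \textbf{12} (1950), 75--81.

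\bibitem{Fo} H. F\"ollmer, \emph{Time reversal on Wiener space}, Lecture Notes in Math. 1158, Springer, 1986, 119--129.

\bibitem{FLPR} S. Fortini, L. Ladelli, G. Petris and E. Regazzini, \emph{On mixtures of distributions of Markov chains}, Stochastic Process. Appl. \textbf{100} (2002), 147--165.

\bibitem{Fr} D. Freedman, \emph{De Finetti's theorem in continuous time}, IMS Lecture Notes Monogr. Ser. 30, 1996, 83--98.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GHR} D. Geman, J. Horowitz and J. Rosen, \emph{A local time analysis of intersections of Brownian paths in the plane}, Ann. Probab. \textbf{12} (1984), 86--107.

\bibitem{HH} N. Halberstam and T. Hutchcroft, \emph{Proof of the Diaconis--Freedman conjecture on partially-exchangeable processes}, arXiv:2405.20276.

\bibitem{LG} J.-F. Le Gall, \emph{Some properties of planar Brownian motion}, Lecture Notes in Math. 1527, Springer, 1992, 111--235.

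\bibitem{MV} C. Mukherjee and S. R. S. Varadhan, \emph{Brownian occupation measures, compactness and large deviations}, Ann. Probab. \textbf{44} (2016), 3934--3964.

\bibitem{N1} J. Najnudel, \emph{Penalizations of the Brownian motion by a functional of its local times}, arXiv:math/0701526.

\bibitem{N2} J. Najnudel, \emph{Construction of an Edwards' probability measure on $\mathcal{C}(\R_+,\R)$}, Ann. Probab. \textbf{38} (2010), 2295--2321.

\bibitem{NN} J. Najnudel and A. Nikeghbali, \emph{On some properties of a universal sigma-finite measure associated with a remarkable class of submartingales}, arXiv preprint, November 2009.

\bibitem{NRY} J. Najnudel, B. Roynette and M. Yor, \emph{A global view of Brownian penalisations}, MSJ Memoirs 19, Math. Soc. Japan, 2009.

\bibitem{O} J. Ob\l\'oj, \emph{A complete characterization of local martingales which are functions of Brownian motion and its maximum}, Bernoulli \textbf{12} (2006), 955--969.

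\bibitem{R} J. Rosen, \emph{A local time approach to the self-intersections of Brownian paths in space}, Comm. Math. Phys. \textbf{88} (1983), 327--338.

\bibitem{RVY} B. Roynette, P. Vallois and M. Yor, \emph{Some penalisations of the Wiener measure}, Jpn. J. Math. \textbf{1} (2006), 263--290.

\bibitem{S} T. Schmidt, \emph{Conditioned Brownian motion and local equivalence of path ensembles}, arXiv:2608.19744.

\bibitem{SV} D. Stroock and S. R. S. Varadhan, \emph{Multidimensional diffusion processes}, Springer, 1979.

\bibitem{WY} J. Warren and M. Yor, \emph{The Brownian burglar: conditioning Brownian motion by its local time process}, S\'eminaire de Probabilit\'es XXXII, Lecture Notes in Math. 1686, Springer, 1998, 328--342.

\end{thebibliography}

\end{document}
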